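# Exact sum rule and strong-coupling decay of the spin polarization in the asymmetric quantum Rabi model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical data of Semple and Kollar indicate that when the bias of the asymmetric quantum Rabi model equals $M\omega/2$ with integer $M$, the polarization $\langle\sigma_x\rangle$ vanishes at strong coupling in all but the $M$ lowest eigenstates. We derive an exact identity that explains this effect. For any bias, coupling $g$ and qubit splitting $\Delta$, the polarization of a regular eigenstate is a Jacobian with respect to $g$ and $\Delta$. For integer $M$ the identity becomes a linear sum rule for expectation values, with polynomial coefficients fixed by the hidden symmetry. It implies that the polarization above the $M$ lowest levels vanishes uniformly in the level, and that in each fixed level it decays as $M\Delta^2\omega^4/(32g^6)$. None of these results requires $\Delta$ to be small.

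## 1. Introduction

The quantum Rabi model describes a qubit coupled to one oscillator mode. With a bias on the qubit it becomes the asymmetric quantum Rabi model (ARM),

$$H_{\rm ARM}=\omega\,a^\dagger a+g(a^\dagger+a)\sigma_x+\epsilon\,\sigma_x+\Delta\,\sigma_z,\qquad \epsilon=\tfrac12M\omega. \tag{1}$$

For $\epsilon=0$ parity is conserved, which forces $\langle\sigma_x\rangle=0$ in every nondegenerate eigenstate. A bias destroys parity. Level crossings nevertheless return when $M$ is an integer, as observed by Braak [1] and proved by Kimoto, Reyes-Bustos and Wakayama [2].

Semple and Kollar [3] found that integer $M$ also stands out in the spin expectation values. In their numerical data, $\langle\sigma_x\rangle\to\pm1$ as $g\to\infty$ for noninteger $M$. For integer $M$ the limit is $-1$ in the $M$ lowest states and $0$ in all others. They explained much of this by perturbation theory in $\Delta$, but noted that their expansion does not give the large-$g$ behavior of $\langle\sigma_x\rangle$ in the latter states.

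The symmetry behind the crossings has since been identified. Mangazeev, Batchelor and Bazhanov [4] found an operator $J$ commuting with (1) for small integers $M$. Reyes-Bustos, Braak and Wakayama [5] showed that it exists for every integer $M$, and that $J^2$ is a polynomial of degree $M$ in the Hamiltonian. Kollar and Dutta [6] obtained $J$ in closed form. Li et al. [7] proved that $J$ has no kernel, established the expression for $J^2$ conjectured in [8], and computed the off-diagonal element of $\sigma_x$ at a crossing. The limit of the spectrum for $g\to\infty$ was studied in [9, 10]. Unlike parity, however, $J$ does not anticommute with $\sigma_x$. To our knowledge, neither a replacement for the selection rule $\langle\sigma_x\rangle=0$ nor the decay law of the polarization has been given.

In this paper we obtain both. The results are stated in Sec. 2, and Sec. 3 contains preparations. We prove a Jacobian identity for arbitrary $M$ in Sec. 4 and reduce it to a sum rule for integer $M$ in Sec. 5. The large-$g$ expansions are derived in Sec. 6, and Sec. 7 concludes.

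## 2. Spin expectation values

### 2.1 Notation

We set $\omega=1$ and take $g,\Delta,M>0$. In the eigenbasis of $\sigma_x$,

$$H=H_{\rm ARM}+g^2=\begin{pmatrix}a_+^\dagger a_++\epsilon&\Delta\\ \Delta&a_-^\dagger a_--\epsilon\end{pmatrix},\qquad a_\pm=a\pm g. \tag{2}$$

Let $\psi=(u,v)$ be a real normalized eigenvector of $H$ with eigenvalue $E$. The number states of $a_\pm$ are denoted by $|n\rangle_\pm$, and we abbreviate

$$t=4g^2,\qquad \mu=\Delta^2,\qquad \alpha=E-\epsilon,\qquad \beta=E+\epsilon.$$

We call $E$ *regular* if neither $\alpha$ nor $\beta$ is a nonnegative integer. For a simple eigenvalue the Hellmann–Feynman theorem gives

$$\partial_\epsilon E=\langle\sigma_x\rangle,\qquad \partial_\Delta E=\langle\sigma_z\rangle,\qquad \partial_gE=2g+\langle(a^\dagger+a)\sigma_x\rangle. \tag{3}$$

For functions of $g$ and $\Delta$ at fixed $\epsilon$ we define the Jacobian bracket

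$$\{A,B\}=\frac{g}{4\Delta}\big(\partial_\Delta A\,\partial_gB-\partial_gA\,\partial_\Delta B\big)=t\big(\partial_\mu A\,\partial_tB-\partial_tA\,\partial_\mu B\big).$$

### 2.2 Exact identities

**Theorem 1.** *Let $M>0$ be real and let $E$ be regular. Then $E$ is simple, the ratio of coherent-state amplitudes $\rho={}_+\langle0|u\rangle/{}_-\langle0|v\rangle$ is finite and nonzero, and*

$$\langle\sigma_x\rangle=\big\{\ln(\rho^2/t^M),\,E\big\}. \tag{4}$$

For integer $M$ the ratio $\rho$ can be eliminated. Define $P_M=D_M$ by $D_{-1}=0$, $D_0=1$ and

$$D_i=\Big(\alpha+i+\frac{\mu+i(M-i)}{t}\Big)D_{i-1}-\frac{(i-1)(M-i+1)(\alpha+i)}{t}\,D_{i-2}. \tag{5}$$

This is a monic polynomial of degree $M$ in $E$. For example,

$$P_1=E+\frac12+\frac\mu t,\qquad P_2=E(E+1)+\frac{\mu(2E+1)}{t}+\frac{\mu(\mu+1)}{t^2}.$$

**Theorem 2.** *For integer $M$, every eigenstate with a simple eigenvalue satisfies*

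$$P_M\,\langle\sigma_x\rangle=\{P_M,E\}=\frac{g}{4\Delta}\Big[\partial_\Delta P_M\,\big(2g+\langle(a^\dagger+a)\sigma_x\rangle\big)-\partial_gP_M\,\langle\sigma_z\rangle\Big], \tag{6}$$

*where $P_M$ is differentiated at fixed $E$.*

For $M=1$, combining (6) with $E=\langle H\rangle$ gives

$$\big(8g^2E+4g^2+2\Delta^2+\tfrac12\big)\,\langle\sigma_x\rangle=E+g^2-\langle a^\dagger a\rangle. \tag{7}$$

The energy and the photon number thus determine the polarization at any coupling.

### 2.3 Large-$g$ asymptotics

**Theorem 3.** *Fix an integer $M$ and $\Delta>0$. There are constants $C$ and $g_0$ such that for $g\ge g_0$, every simple eigenvalue other than the $M$ lowest satisfies*

$$|\langle\sigma_x\rangle|\le\frac{C}{g\,\big(g+\sqrt{E+1}\,\big)}. \tag{8}$$

As $g\to\infty$, each ordered eigenvalue tends to one of the numbers

$$n+\frac{\sigma M}2=\frac{s-1}2,\qquad s=2n+1+\sigma M,\qquad n=0,1,\dots,\quad\sigma=\pm1. \tag{9}$$

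We call a level *unpaired* if only one pair $(n,\sigma)$ gives its limit. For noninteger $M$ all levels are unpaired. For integer $M$ the $M$ lowest are unpaired and have $\sigma=-1$, while the rest form *doublets* with $s=M+1,M+3,\dots$

**Theorem 4.** *Fix $M>0$, $\Delta>0$ and a level. As $g\to\infty$, the quantities $E$, $\langle\sigma_x\rangle$ and $\langle\sigma_z\rangle$ have complete asymptotic expansions in $g^{-2}$. These are identical for the two members of a doublet. They begin with*

$$\langle\sigma_z\rangle=-\frac{\Delta}{2g^2}-\frac{s\Delta}{8g^4}+O(g^{-6})\qquad\text{(all levels)}, \tag{10}$$

$$\langle\sigma_x\rangle=\sigma\Big(1-\frac{\Delta^2}{8g^4}\Big)+O(g^{-6})\qquad\text{(unpaired levels)}, \tag{11}$$

$$\langle\sigma_x\rangle=\frac{M\Delta^2}{32g^6}\Big(1+\frac{3s}{4g^2}\Big)+O(g^{-10})\qquad\text{(doublets)}. \tag{12}$$

This proves all the limits observed in [3], for arbitrary $\Delta$. The doublet polarization decays as a power of $g$. It is eventually positive, opposite in sign to that of the $M$ lowest states, and its leading term is the same in every doublet.

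## 3. Bargmann representation and Heun operator: Preliminaries

### 3.1 Regular eigenvalues

In the Bargmann representation, $a^\dagger=z$ and $a=\partial_z$. The components $u(z)$ and $v(z)$ are entire functions, and $\rho=u(-g)/v(g)$. The *mirror image* $(v(-z),u(-z))$ is an eigenvector for bias $-\epsilon$ with the same $E$. It therefore solves the same equations with $\alpha$ and $\beta$ interchanged.

Put $x=(z+g)/2g$ and $(u,v)=e^{gz}(U(x),V(x))$. The eigenvalue problem becomes

$$(x\partial_x+tx-\alpha)U=-\Delta V,\qquad \big((x-1)\partial_x-\beta\big)V=-\Delta U. \tag{13}$$

The Taylor coefficients at $x=0$ satisfy

$$(k-\alpha)U_k+tU_{k-1}=-\Delta V_k,\qquad (k-\beta)V_k-(k+1)V_{k+1}=-\Delta U_k, \tag{14}$$

with $U_{-1}=0$. For regular $E$, the value $V_0$ determines all coefficients. Hence the solution analytic at $x=0$ is unique up to a factor, and $E$ is simple. Applying this also to the mirror image, we find

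$$\Delta\,v(-g)=\alpha\,u(-g)\neq0,\qquad \Delta\,u(g)=\beta\,v(g)\neq0. \tag{15}$$

### 3.2 A derivative formula for the confluent Heun operator

Eliminating one component from the Rabi equations leads to a confluent Heun equation [11]. We need the three-parameter family

$$\mathcal L=x(x-1)\partial_x^2+\big[hx-\gamma+tx(x-1)\big]\partial_x+tcx,$$

which acts on monomials as

$$\mathcal Lx^k=k(k-1+h-t)\,x^k-k(k-1+\gamma)\,x^{k-1}+t(k+c)\,x^{k+1}. \tag{16}$$

Assume that $h$, $\gamma$ and $h-\gamma$ are not integers. At $t=0$, $\mathcal L$ has the distinct eigenvalues $n(n-1+h)$ on the space of polynomials. The eigenfunctions are $\phi_n={}_2F_1(-n,n-1+h;\gamma;x)$, with

$$\phi_n(0)=1,\qquad \phi_n(1)=(-1)^n\frac{(h-\gamma)_n}{(\gamma)_n}\neq0.$$

Here $(\cdot)_n$ is the rising factorial.

For each $n$, nondegenerate perturbation theory gives formal power series $\lambda=n(n-1+h)+O(t)$ and $y=\phi_n+O(t)$ with $\mathcal Ly=\lambda y$. The coefficients of $y$ are polynomials in $x$. The series $\lambda$ is unique, and $y$ is unique up to a scalar series. If the $\phi_n$-component of $y$ is normalized to one, all coefficients are rational in $\gamma,h$ and polynomial in $c$.

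**Lemma.** *At fixed $h$, the series $\lambda$ is symmetric in $\gamma$ and $c$, and*

$$\partial_\gamma\lambda=t\,\partial_t\ln\frac{y(0)}{y(1)}. \tag{17}$$

Relations of this kind between accessory parameters and connection coefficients are known from the theory of classical conformal blocks [12, 13]. We give a direct proof using Stieltjes' electrostatic function [14].

*Proof.* For noninteger $c$, Eq. (16) shows that the map $x^k\mapsto x^k(\gamma)_k/(c)_k$ conjugates $\mathcal L$ into the operator with $\gamma$ and $c$ interchanged. This gives the symmetry.

For (17), first let $c=-N$ with an integer $N\ge n$. Then $\mathcal L$ preserves the polynomials of degree at most $N$, so the series converge for small $t$. For small $t\neq0$, the last term of (16) forces $y$ to have degree exactly $N$. Its zeros $x_j$ differ from $0$ and $1$. They are therefore simple and depend locally analytically on $\gamma$ and $t$. The differential equation at $x_j$ reads

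$$\sum_{i\ne j}\frac2{x_j-x_i}+\frac\gamma{x_j}+\frac{h-\gamma}{x_j-1}+t=0.$$

Thus the zeros form a critical point of

$$Y=2\sum_{i<j}\ln(x_i-x_j)+\sum_j\big[\gamma\ln x_j+(h-\gamma)\ln(x_j-1)+tx_j\big].$$

The critical value satisfies $\partial_\gamma Y=\ln[y(0)/y(1)]$, up to a constant multiple of $2\pi i$, and $\partial_tY=\sum_jx_j$. The coefficient of $x^N$ in $\mathcal Ly=\lambda y$ gives

$$\lambda=N(N-1+h-t)+t\sum_jx_j.$$

Equality of the mixed derivatives of $Y$ now yields (17) for $c=-N$.

At each order in $t$, both sides of (17) are polynomials in $c$. They agree at infinitely many values of $c$, hence for all $c$. ∎

### 3.3 Limit of the spectrum

For completeness we include a short proof of the limit (9), cf. [9, 10]. Undoing the two displacements turns $H$ into $H_0+\Delta W$, where $H_0=a^\dagger a+\epsilon\sigma_x$ and $W$ is off-diagonal with entries $e^{\pm2g(a^\dagger-a)}$. As $g\to\infty$, the unitary $W$ tends weakly to zero. With $A=H_0+\epsilon+1$, the operator $A^{-1/2}$ is compact, so $\|A^{-1/2}WA^{-1/2}\|\to0$. By the min–max principle, each ordered eigenvalue of $H$ tends to the corresponding eigenvalue of $H_0$.

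## 4. The Jacobian identity: the case of arbitrary $M$

### 4.1 Weak coupling

The operators $H$ form a holomorphic family of type (A) with compact resolvent [15]. At $g=0$ the eigenvalues are $n\pm r$, where $r=\sqrt{\epsilon^2+\Delta^2}$. We call $\Delta$ *generic* if none of $2r$, $r+\epsilon$, $r-\epsilon$ is an integer. This excludes a discrete set.

For generic $\Delta$ the spectrum at $g=0$ is simple, and $\alpha$, $\beta$, $\alpha+\beta$ are not integers. Near such a point, each eigenvalue and eigenvector is analytic in all parameters. Since $\partial_\Delta E=\pm\Delta/r\neq0$, we may solve for $\mu=\mu(E,\epsilon,g)$.

Eliminating $V$ from (13) gives

$$\mathcal LU=(\mu+t-\alpha\beta)\,U,\qquad \gamma=1-\alpha,\quad c=1-\beta,\quad h=1-2E. \tag{18}$$

Hold $E$ and $\epsilon$ fixed. The function $e^{-gz}u(z)$ is jointly analytic in $z$ and $g$, and $z=g(2x-1)$. Hence $U$ is a nonzero power series in $g$ whose coefficients are polynomials in $x$.

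The uniqueness statement of Sec. 3.2 holds equally for series in $g$. It follows that $U$ is a scalar series times $y$, and that the Taylor series of $\mu$ is $\lambda-t+\alpha\beta$. In the same way, the function $\check U=e^{-gz}v(-z)$ obtained from the mirror image is a multiple of the series $y$ with $\gamma$ and $c$ interchanged.

At fixed $E$ we have $\partial_\epsilon h=0$, $\partial_\epsilon\gamma=1$, $\partial_\epsilon c=-1$ and $\partial_\epsilon(\alpha\beta)=-M$. By the symmetry in the Lemma, $\partial_c\lambda$ is given by (17) applied to $\check U$. Therefore

$$\partial_\epsilon\mu=\partial_\gamma\lambda-\partial_c\lambda-M=t\frac{d}{dt}\ln\frac{U(0)\,\check U(1)}{U(1)\,\check U(0)}-M,$$

where $d/dt$ is taken at fixed $E$ and $\epsilon$. Both sides are analytic at $g=0$, so this identity of series holds for small $g$. By (15),

$$\frac{U(0)\,\check U(1)}{U(1)\,\check U(0)}=\frac{u(-g)\,v(-g)}{u(g)\,v(g)}=\frac\alpha\beta\,\rho^2.$$

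Regarding $\Lambda=\ln(\rho^2/t^M)$ as a function of $t$ and $\mu$, we obtain

$$\partial_\epsilon\mu=t\,\big(\partial_t\Lambda+\partial_\mu\Lambda\;\partial_t\mu\big).$$

Now multiply by $-\partial_\mu E$ and use $\partial_\epsilon E=-\partial_\mu E\,\partial_\epsilon\mu$ and $\partial_tE=-\partial_\mu E\,\partial_t\mu$. The result is $\partial_\epsilon E=\{\Lambda,E\}$, which is (4).

### 4.2 Continuation to all couplings

Fix a generic $\Delta$. The entire spectrum can be arranged into branches whose eigenvalues and eigenvectors are analytic along the real $g$ axis [15, Theorem VII.3.9].

Different branches have different values at $g=0$. Locally, only finitely many can meet a given branch, and they do so at isolated points. The points at which the branch is not regular are also isolated, since $\alpha$ and $\beta$ are nonintegers at $g=0$.

We bypass all these points by small detours in the complex $g$ plane. Along the resulting path the eigenvalue is simple and $u(-g)v(g)\ne0$, so both sides of (4) are analytic. The identity therefore extends from small $g$ to every regular point of every branch.

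A regular eigenvalue remains simple and regular under small changes of $\Delta$. Nongeneric $\Delta$ thus follows by continuity, and Theorem 1 is proved.

## 5. The sum rule: the case of integer $M$

### 5.1 A map onto the mirror image

Let $M=\beta-\alpha$ be a positive integer and let $E$ be regular. Then $(\alpha)_M=(\beta-1)\cdots(\beta-M)\neq0$. Define entire functions $\hat U,\hat V$ by

$$\hat U_k=(\alpha-k)_M\,U_k,\qquad \hat V_k=(\alpha+1-k)_M\,V_k. \tag{19}$$

Multiply the first equation in (14) by $(\alpha+1-k)_M$ and the second by $(\alpha-k)_M$, and use

$$(k-\alpha)(\alpha+1-k)_M=(k-\beta)(\alpha-k)_M.$$

This shows that $(\hat U,\hat V)$ satisfies (14) with $\alpha$ and $\beta$ interchanged. By the uniqueness in Sec. 3.1, there is a constant $b$ such that

$$(\hat U,\hat V)=b\,e^{-gz}\big(v(-z),u(-z)\big).$$

The first component at $x=0$ gives $b=(\alpha)_M\,\rho$. The second component at $x=1$ gives $\hat V(1)=b\rho\,V(1)$. Hence

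$$\hat V(1)=(\alpha)_M\,\rho^2\,V(1). \tag{20}$$

### 5.2 Evaluation of the amplitude ratio

For a polynomial $F(k)$, put $\mathcal U[F]=\sum_kF(k)U_k$ and $\mathcal V[F]=\sum_kF(k)V_k$. These sums converge because $U$ and $V$ are entire. Summing (14) against $F$ gives $\mathcal U[\mathcal AF]=-\Delta\mathcal V[F]$ and $\mathcal V[\mathcal BF]=-\Delta\mathcal U[F]$, where

$$(\mathcal AF)(k)=(k-\alpha)F(k)+tF(k+1),\qquad (\mathcal BF)(k)=(k-\beta)F(k)-kF(k-1).$$

The operator $T=\mathcal B\mathcal A$ therefore satisfies

$$\mathcal V[TF]=\mu\,\mathcal V[F]. \tag{21}$$

It maps $k^j$ to $(j+1-\beta)k^{j+1}$ plus lower powers. On the values $F_i=F(\alpha+i)$ it acts as

$$(TF)_i=-t(M-i)F_{i+1}-\big[i(M-i)+t(\alpha+i)\big]F_i-(i-1)(\alpha+i)F_{i-1}.$$

This action closes on $i=1,\dots,M$ and defines a tridiagonal matrix. Let $\chi$ be its monic characteristic polynomial. Expanding the determinant gives (5), so that $\chi(\mu)=t^MP_M$.

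By the Cayley–Hamilton theorem, the polynomial $\chi(T)1$ vanishes at $k=\alpha+1,\dots,\alpha+M$. It has degree $M$ and leading coefficient $\prod_{j=1}^M(j-\beta)=(-1)^M(\alpha)_M$. Consequently

$$\chi(T)1=(\alpha)_M\,(\alpha+1-k)_M.$$

Applying $\mathcal V$ and using (21), we get $\chi(\mu)V(1)=(\alpha)_M\hat V(1)$. Together with (20), this yields

$$\frac{\rho^2}{t^M}=\frac{P_M(E)}{(\alpha)_M^2}. \tag{22}$$

We insert (22) into (4). A function of $E$ alone has zero bracket with $E$. Thus the denominator drops out, and $E$ may be held fixed when differentiating $P_M$. With (3), this proves (6) for regular $E$. Regular points are dense by Sec. 4.2, so continuity gives (6) for every simple eigenvalue. Theorem 2 is proved.

*Relation to the hidden symmetry.* The index $k$ in (19) is the eigenvalue of $a_+^\dagger a_-$, the operator on which the construction in [6] is based. Replace $E$ in (19) by $H$, acting first, and compose with the mirror map. This gives a symmetry of $H$ that equals parity times a polynomial in $a$ and $a^\dagger$, with square $b^2=t^MP_M$. By [5], such an operator is $J$ times a polynomial in $H$. Comparing degrees gives $J^2=P_M(H)$ when $J^2$ is normalized to be monic, so (5) is another expression for the polynomial determined in [7, 8]. In terms of the eigenvalue $q$ of $J$, Theorem 2 reads $\langle\sigma_x\rangle=\{\ln q^2,E\}$. This identification is not used below.

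### 5.3 Uniform decay

By (5), $P_M$ is a polynomial in $E$, $\mu$ and $1/t$. At $1/t=0$ it has the simple roots $k-M/2$, $k=0,\dots,M-1$, which do not depend on $\mu$. For large $g$ its roots $e_k$ are therefore analytic in $\mu$ and $1/t$, with

$$e_k=k-\tfrac M2+O(g^{-2}),\qquad \partial_\Delta e_k=O(g^{-2}),\qquad \partial_ge_k=O(g^{-3}). \tag{23}$$

Where $P_M\ne0$, the sum rule takes the form

$$\langle\sigma_x\rangle=\sum_{k=0}^{M-1}\frac{\{e_k,E\}}{e_k-E}. \tag{24}$$

By Sec. 3.3, for large $g$ all eigenvalues other than the $M$ lowest satisfy $E\ge M/2-1/4$. Put $\nu=E+1$, and let $C$ denote constants that depend only on $M$ and $\Delta$. Then $|E-e_k|\ge\nu/C$. Since $|\partial_\Delta E|\le1$, Eqs. (23) and (24) give

$$|\langle\sigma_x\rangle|\le\frac C\nu\Big(\frac{|\partial_gE|}{g}+\frac1{g^2}\Big). \tag{25}$$

To bound $\partial_gE$, let $Z=a-a^\dagger=a_\pm-a_\pm^\dagger$. Note that

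$$\partial_gH=\mathrm{diag}\big(a_++a_+^\dagger,\,-a_--a_-^\dagger\big). \tag{26}$$

The expectation value of $[H,Z\sigma_x]=-\partial_gH+\Delta Z[\sigma_z,\sigma_x]$ vanishes, and hence

$$\partial_gE=-4\Delta\,\langle u|Zv\rangle.$$

The eigenvalue equation gives $\|a_+^\dagger a_+u\|\le C\nu$ and $\|a_-^\dagger a_-v\|\le C\nu$. It follows that

$$\|a_+u\|\le C\sqrt\nu,\qquad \|Zv\|\le C\sqrt\nu,\qquad \|a_-^\dagger Zv\|\le C\nu.$$

In particular $|\partial_gE|\le C\sqrt\nu$. Inserting $2g=a_+^\dagger-a_-^\dagger$ gives a second estimate,

$$2g\,|\langle u|Zv\rangle|\le\|a_+u\|\,\|Zv\|+\|a_-^\dagger Zv\|\le C\nu.$$

Thus $|\partial_gE|\le C\min(\sqrt\nu,\nu/g)$. Substitution into (25) proves Theorem 3.

## 6. Expansion for strong coupling

### 6.1 Series for a single displaced oscillator

We first construct formal solutions in the basis $|k\rangle_-$, dropping the subscript. Let $\eta=1/2g$, $\hat n=a_-^\dagger a_-$ and $X=a_-+a_-^\dagger$. With $E=n-\epsilon-\kappa$ and $u=-\Delta\eta^2w$, the eigenvalue problem is

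$$\big[1+\eta X+\eta^2(\hat n-n+M+\kappa)\big]w=v,\qquad (\hat n-n+\kappa)\,v=\mu\eta^2w. \tag{27}$$

We impose $\langle n|v\rangle=1$ and $\kappa=O(\eta)$. At each order in $\eta$, the second equation determines $\kappa$ and $v$, and the first then determines $w$. The coefficients are finite combinations of number states and are polynomial in $\mu$ and $M$. The equations are invariant under $\eta\to-\eta$ combined with $(-1)^{\hat n-n}$, so $\kappa=\mu\eta^2\langle n|w\rangle$ is a series in $\eta^2=1/t$.

The lowest orders are $\kappa=\mu\eta^2+O(\eta^4)$ and

$$v=|n\rangle+\mu\eta^3\big(\sqrt n\,|n-1\rangle-\sqrt{n+1}\,|n+1\rangle\big)+O(\eta^4).$$

These two corrections contribute $-\mu\eta^4$ and $+\mu\eta^4$ to $\langle n|w\rangle$, and they cancel. With $G=\hat n-n+M$ and $s=2n+1-M$, what remains is

$$\begin{aligned}\langle n|w\rangle&=1+\eta^2\langle n|X^2-G|n\rangle+\eta^4\langle n|X^4-X^2G-XGX-GX^2+G^2|n\rangle+O(\eta^6)\\&=1+s\,\eta^2+\tfrac12(3s^2+1-M^2)\,\eta^4+O(\eta^6).\end{aligned}$$

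The solutions for $\sigma=+1$ follow by the mirror map and $M\to-M$. For both signs, with $s$ as in (9), the formal energy is

$$\mathcal E_{n\sigma}=\frac{s-1}2-\frac\mu t-\frac{\mu s}{t^2}-\frac{\mu(3s^2+1-M^2)}{2t^3}+O(t^{-4}). \tag{28}$$

### 6.2 Eigenstates and unpaired levels

Given $K$, we truncate these series at sufficiently high order and normalize. This gives vectors $\psi_{n\sigma}$ with

$$\|(H-\mathcal E_{n\sigma})\psi_{n\sigma}\|=O(g^{-K}).$$

The function $\langle\psi_{n\sigma}|H-\mathcal E_{n\sigma}|\psi_{n\sigma}\rangle$ is rational in $\eta$, and it is $O(g^{-K})$ together with its derivatives in $\theta=\epsilon,\Delta,g$. The vectors $\partial_\theta\psi_{n\sigma}$ are bounded. Differentiation therefore gives

$$\langle\psi_{n\sigma}|\partial_\theta H|\psi_{n\sigma}\rangle=\partial_\theta\mathcal E_{n\sigma}+O(g^{-K}).$$

Overlaps and matrix elements between vectors of opposite $\sigma$ carry a factor $e^{-2g^2}$ and are negligible.

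By Sec. 3.3, the number of eigenvalues near $(s-1)/2$ equals the number of pairs $(n,\sigma)$ with this $s$. The rest of the spectrum stays a fixed distance away. By the spectral theorem, the one or two vectors $\psi_{n\sigma}$ span the corresponding spectral subspace up to $O(g^{-K})$. Each eigenvector in this subspace thus satisfies

$$\psi=\sum_\sigma c_\sigma\psi_{n\sigma}+O(g^{-K}),\qquad c_\sigma\,(E-\mathcal E_{n\sigma})=O(g^{-K}), \tag{29}$$

where $n$ is fixed by $s$ and $\sigma$. By (26) and the eigenvalue equation, $\|\partial_\theta H\psi\|$ and $\|\partial_\theta H\psi_{n\sigma}\|$ are bounded. Hence

$$\langle\partial_\theta H\rangle=\sum_\sigma c_\sigma^2\,\partial_\theta\mathcal E_{n\sigma}+O(g^{-K}). \tag{30}$$

For an unpaired level the sums have one term. Since $K$ is arbitrary, $E$, $\langle\sigma_x\rangle$ and $\langle\sigma_z\rangle$ are given to all orders by (28) and its derivatives. This proves (10) and (11) for these levels.

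For integer $M$ and any fixed level, at least one $c_\sigma$ in (29) has modulus at least $1/2$. Therefore $\beta$ equals an integer minus $\mu/t+O(t^{-2})$, and the level is regular and simple for large $g$.

### 6.3 Doublets

Let $M$ be an integer. For a doublet state, (30) gives $\langle\sigma_x\rangle=c_+^2-c_-^2+o(1)$, so Theorem 3 implies $c_\pm^2\to1/2$. By (29), both $\mathcal E_{n-M,+}$ and $\mathcal E_{n,-}$ are then asymptotic series for $E$. They must coincide to all orders, for every $\mu>0$. By (30), the expansions of $\partial_\Delta E$ and $\partial_gE$ are the termwise derivatives of this common series. This proves (10) for doublets.

To evaluate (24) we also need the roots $e_k$. Reyes-Bustos and Wakayama [8] observed that they approximate the $M$ lowest levels. We now show that the Taylor series of $e_k$ in $1/t$ is $\mathcal E_{k,-}$.

Consider the unpaired level $k<M$. By (29), the numerator ${}_+\langle0|u\rangle$ of $\rho$ is smaller than every power of $1/g$. The denominator is asymptotic, up to normalization, to the formal series $\langle0|v\rangle$ of Sec. 6.1.

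This series is not zero. If it were, the components of (27) would successively give $\langle0|w\rangle=0$, $\langle1|w\rangle=0$, $\langle1|v\rangle=0$, and so on. Here we use that $j-k+\kappa$ is a nonzero series for every $j$. This would contradict $\langle k|v\rangle=1$.

Thus $\rho$ decays faster than every power of $1/g$, and so does $P_M(E)$ by (22). The roots are separated by (23), so $E-e_k$ decays faster than every power as well. This proves the claim.

Every quantity in (24) now has a complete expansion in $1/t$, and the expansions are the same for both members of a doublet. Put $s_k=2k+1-M$. From (28),

$$\{e_k,E\}=\mu\,(s_k-s)\Big[\frac1{t^3}+\frac{3(s+s_k)}{t^4}\Big]+O(t^{-5}),\qquad e_k-E=\frac{s_k-s}2+O(t^{-2}).$$

Since $\sum_ks_k=0$, we obtain

$$\langle\sigma_x\rangle=\frac{2M\mu}{t^3}\Big(1+\frac{3s}t\Big)+O(t^{-5}).$$

This is (12), and the proof of Theorem 4 is complete.

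The leading term is quadratic in $\Delta$, so it is absent from the first-order treatment of the doublet states in [3]. As a check against that treatment, take the first doublet for $M=1$, whose first-order energy shift is $E^{(1)}=\pm\Delta\sqrt t\,e^{-t/2}$. Equation (6) gives

$$\langle\sigma_x\rangle=\frac{2-t}{2t}\,E^{(1)}+O(\Delta^2).$$

The same expression results from summing the series that define the coefficient $\mathcal C_{1,1}$ in [3]. This first-order term is exponentially small at large $g$.

## 7. Conclusion and Outlook

We have shown that the polarization of a regular ARM eigenstate is the Jacobian (4). For integer $M$ this identity becomes the sum rule (6), which replaces the parity selection rule of the symmetric model and holds at all couplings.

The sum rule also explains the two kinds of behavior found in [3]. At strong coupling the numerators in (24) are small. The polarization can therefore remain of order one only in levels that approach a root of $P_M$, and these are exactly the $M$ lowest. In all other nondegenerate levels it vanishes uniformly, with the decay law (12) in each fixed doublet.

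We do not claim that the uniform rate in (8) is optimal. We have also not determined the crossover between (11) and (12) as the bias approaches an integer value of $M$. Since (4) holds throughout that region, it offers a starting point for this problem. It would also be interesting to find analogous sum rules for the two-photon and two-mode models, whose hidden symmetries have the same algebraic structure [6].
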